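# A short proof of existence for the exterior Dirichlet problem for the Weingarten equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti recently solved the exterior Dirichlet problem with zero boundary values for uniformly elliptic Weingarten graphs of minimal type, outside a domain satisfying an interior sphere condition. We give a short proof that uses only textbook linear elliptic theory and the fixed point theorems of Banach and Schauder. It needs no Perron process, no curvature estimate, and no earlier result on Weingarten surfaces or fully nonlinear equations. It also covers Lipschitz Weingarten relations and gives an explicit global gradient bound.

## 1. Introduction

Let $f:[0,\infty)\to\mathbb R$ be Lipschitz, with

$$f(0)=0,\qquad -1/\Lambda\le f'\le-\Lambda\ \text{ a.e.},\qquad 0<\Lambda<1 .$$

A $C^2$ function of two variables solves the *Weingarten equation of minimal type* if the principal curvatures $k_1\ge k_2$ of its upward oriented graph satisfy

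$$k_2=f(k_1).\tag{W}$$

An open set $\Omega\subset\mathbb R^2$ satisfies the *interior sphere condition of radius $R$* if every point of $\partial\Omega$ lies on the boundary of a disc $B_R(q)\subset\Omega$.

**Theorem.** *Let $\Omega\subset\mathbb R^2$ be a nonempty bounded open set satisfying the interior sphere condition of radius $R$, and let $L>0$. Then (W) has a solution $u\in C^2(\mathbb R^2\setminus\overline\Omega)\cap C^0(\mathbb R^2\setminus\Omega)$, not identically zero, such that*

$$u=0\ \text{ on }\partial\Omega,\qquad |Du|\le L,\qquad Du(x)\to0\ \text{ as }|x|\to\infty .$$

*In particular, its graph has limit unit normal $e_3$.*

### Previous results

For minimal surfaces, where $f(t)=-t$, exterior solutions were constructed by Kutev and Tomi [KT], Ripoll [R], and Ripoll and Tomi [RT]. Barbieri, Gálvez, Lian and Zhang [BGLZ] solved the Dirichlet problem for (W) on strictly convex domains and suggested the exterior problem.

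Benedetti [B, Theorem 4.1] proved the theorem above, without the bound $|Du|\le L$, when $f\in C^{1,1}_{\rm loc}$ and both $\Omega$ and $\mathbb R^2\setminus\overline\Omega$ are connected. His is the only proof I know of. It develops a Perron method for (W) and relies on:

1. the Dirichlet theorem of [BGLZ], which must first be extended to continuous data;
2. the curvature estimate of Fernández, Gálvez and Mira [FGM], as extended in [BGLZ];
3. Simon's gradient estimate for graphs with quasiconformal Gauss map [S];
4. the $C^{2,\alpha}$ estimate for fully nonlinear equations in the plane, after a modification of the operator;
5. the asymptotics of rotational solutions, with a case distinction according to $f'(0)$.

### What is new

The proof below uses none of these five results. We rewrite (W), for slopes at most $L$, using an operator that differs from the Laplacian by a contraction (Lemma 1). This one inequality gives comparison, solvability on discs and interior regularity, each in a few lines.

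We then impose the condition on $\partial\Omega$ by a penalty term, so that we only ever solve on discs with constant boundary values. The penalty is chosen so that comparing a solution with its own translates gives $|Du|\le L$.

As in [B], we exhaust the plane by discs and use translates of one rotational solution as barriers. The gradient bound and the weaker hypotheses on $f$ and $\Omega$ are by-products. The further results of [B], on asymptotics and foliations, are not discussed here.

The individual devices are classical. Perturbing the Laplacian in $L^p$ with $p$ near $2$ goes back to Cordes [Co], Talenti [T] and Campanato [Ca]. The normalization in Lemma 1 is the "canonical operator" of Krylov and of Harvey and Lawson [HL, Proposition 6.13]. Penalization is standard for obstacle problems [LS], and comparison with translates is a standard source of gradient bounds.

### Standard facts used

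We write $|M|$ for the Frobenius norm of a matrix, and $B_r=B_r(0)$. The letter $B$ denotes a disc.

**(A) The Laplacian on a disc.** For $1<p<\infty$, the map $\Delta:W^{2,p}(B)\cap W^{1,p}_0(B)\to L^p(B)$ is an isomorphism [GT, Theorem 9.15, Lemma 9.17]. Let $\gamma_p$ be the best constant in

$$\|D^2\varphi\|_p\le\gamma_p\|\Delta\varphi\|_p$$

on this space. By scaling, it does not depend on $B$. The Miranda–Talenti inequality [T], an integration by parts, says that $\gamma_2\le1$. Riesz–Thorin interpolation between the exponents $2$ and $4$ then gives $\limsup_{p\downarrow2}\gamma_p\le1$.

**(B) Aleksandrov's maximum principle** [GT, Theorem 9.1]. Let $U\subset\mathbb R^2$ be bounded and open. Let $A(x)$ be a measurable symmetric matrix with eigenvalues between two positive constants, and let $b\in L^2(U;\mathbb R^2)$. If $z\in W^{2,2}(U)\cap C^0(\overline U)$ satisfies $\operatorname{tr}(AD^2z)+b\cdot Dz\ge0$ a.e. and $z\le0$ on $\partial U$, then $z\le0$ in $U$.

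**(C) Sobolev embedding** [GT, Chapter 7]. For $p>2$ we have $W^{1,p}(B)\subset C^{0,1-2/p}(\overline B)$, so $W^{2,p}(B)$ embeds compactly in $C^1(\overline B)$. Consequently, for every $\varepsilon>0$ and all compactly supported $\varphi\in W^{2,p}(B)$,

$$\|D\varphi\|_\infty\le\varepsilon\|D^2\varphi\|_p+C_\varepsilon\|\varphi\|_p .$$

## 2. The equation as a perturbation of the Laplacian

Fix $L>0$, and extend $f$ to $\mathbb R$ by $f(t)=-t$ for $t<0$. Below, $\xi,\zeta\in\mathbb R^2$ and $M,N,Y$ are symmetric $2\times2$ matrices.

**Lemma 1.** *There are a function $F(\xi,M)$ with $F(\xi,0)=0$, and constants $\kappa<1$ and $K$, such that*

$$\big|F(\xi,M)-F(\zeta,N)-\operatorname{tr}(M-N)\big|\le\kappa|M-N|+K|N|\,|\xi-\zeta| ,\tag{1}$$

*and such that, wherever $|Du|\le L$, equation (W) is equivalent to $F[u]:=F(Du,D^2u)=0$.*

*Proof.* For $|\xi|\le L$ put

$$P(\xi)=(1+|\xi|^2)^{-1/4}(I+\xi\xi^T)^{-1/2},$$

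and for $|\xi|>L$ put $P(\xi)=P(L\xi/|\xi|)$. Then $P$ is Lipschitz, with eigenvalues in $[(1+L^2)^{-3/4},1]$. Define

$$\Phi(\xi,M)=\mu_2-f(\mu_1),\qquad\text{where }\mu_1\ge\mu_2\text{ are the eigenvalues of }P(\xi)MP(\xi).$$

Note that $\Phi=0$ forces $\mu_1\ge0$. Where $|Du|\le L$, the shape operator of the graph is $P(Du)^2D^2u$, which is similar to $P(Du)\,D^2u\,P(Du)$. So at such points (W) reads $\Phi(Du,D^2u)=0$.

Adding $Y\ge0$ to $M$ decreases neither $\mu_1$ nor $\mu_2$, and increases their sum by $\operatorname{tr}(PYP)$. Hence, with $a=\Lambda(1+L^2)^{-3/2}$,

$$a\operatorname{tr}Y\le\Phi(\xi,M+Y)-\Phi(\xi,M)\le a^{-1}\operatorname{tr}Y\qquad(Y\ge0).\tag{2}$$

We may therefore define $F(\xi,M)$ as the unique number $t$ with $\Phi(\xi,M-tI)=0$. Then $F$ and $\Phi$ have the same zeros, and $F(\xi,0)=0$. It remains to prove (1).

*Dependence on the matrix.* Put $M_0=M-F(\xi,M)I$, $N_0=N-F(\xi,N)I$ and $t=F(\xi,M)-F(\xi,N)$. Split

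$$M_0-N_0=M-N-tI=Y^+-Y^-$$

into positive and negative parts. The function $\Phi(\xi,\cdot)$ vanishes at $M_0$ and $N_0$. Estimating its value at $M_0+Y^-=N_0+Y^+$ in two ways by (2) gives

$$a^2\operatorname{tr}Y^-\le\operatorname{tr}Y^+\le a^{-2}\operatorname{tr}Y^- .$$

So $Y^+$ and $Y^-$ are both zero or both nonzero. Let $\lambda_1\ge\lambda_2$ be the eigenvalues of $M-N$. In either case $\operatorname{tr}Y^+=\lambda_1-t$ and $\operatorname{tr}Y^-=t-\lambda_2$. Thus $t=\theta\lambda_1+(1-\theta)\lambda_2$ for some $\theta\in[\delta,1-\delta]$, where $\delta=a^2/(1+a^2)$. By Cauchy–Schwarz,

$$|t-\operatorname{tr}(M-N)|=|(1-\theta)\lambda_1+\theta\lambda_2|\le\kappa|M-N|,\qquad\kappa=\sqrt{\delta^2+(1-\delta)^2}<1 .$$

Taking $N=0$ in the formula for $t$ also shows that $|F(\xi,M)|\le|M|$.

*Dependence on the gradient.* Let $\tau=F(\zeta,N)$. We use (2), and then the fact that $P$, $f$ and the eigenvalues of a symmetric matrix are Lipschitz functions:

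$$2a\,|F(\xi,N)-\tau|\le|\Phi(\xi,N-\tau I)|=|\Phi(\xi,N-\tau I)-\Phi(\zeta,N-\tau I)|\le C|N-\tau I|\,|\xi-\zeta| .$$

Since $|\tau|\le|N|$, the two estimates together give (1). ∎

Using (A), **fix $p>2$ with $\kappa\gamma<1$, where $\gamma=\gamma_p$.** The next three lemmas use nothing about $F$ except (1) and $F(\xi,0)=0$.

**Lemma 2 (comparison).** *Let $U$ be bounded and open, and let $u,w\in W^{2,p}(U)\cap C^0(\overline U)$. If $u\le w$ on $\partial U$ and $F[u]\ge F[w]$ a.e. in $\{u>w\}$, then $u\le w$ in $U$.*

*Proof.* Let $z=u-w$. By (1), there is a measurable function $\sigma$ with $|\sigma|\le1$ such that

$$F[u]-F[w]=\Delta z+\sigma\big(\kappa|D^2z|+K|D^2w||Dz|\big)=\operatorname{tr}(AD^2z)+b\cdot Dz .$$

Here $A=I+\sigma\kappa\,D^2z/|D^2z|$ and $b=\sigma K|D^2w|\,Dz/|Dz|$, with the convention $0/0=0$. The eigenvalues of $A$ lie in $[1-\kappa,1+\kappa]$, and $b\in L^2$. Apply (B) on the open set $\{z>0\}$. ∎

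**Lemma 3 (existence).** *Let $c\in\mathbb R$, and let $g:\overline B\times\mathbb R\to\mathbb R$ be bounded and Lipschitz. There is $u\in W^{2,p}(B)$ with $F[u]=g(x,u)$ a.e. in $B$ and $u=c$ on $\partial B$.*

*Proof.* Fix $w\in C^1(\overline B)$. By (1) and (A), the map

$$\psi\longmapsto\psi-F(Dw,D^2\Delta^{-1}\psi)+g(\cdot,w)$$

is a contraction of $L^p(B)$ with constant $\kappa\gamma$. Let $\psi_w$ be its fixed point, and put $Tw=c+\Delta^{-1}\psi_w$. Then $F(Dw,D^2Tw)=g(\cdot,w)$. Again by (1),

$$(1-\kappa\gamma)\|\psi_w\|_p\le\|g(\cdot,w)\|_p,$$

$$(1-\kappa\gamma)\|\psi_w-\psi_{\tilde w}\|_p\le K\gamma\|\psi_{\tilde w}\|_p\|Dw-D\tilde w\|_\infty+\|g(\cdot,w)-g(\cdot,\tilde w)\|_p .$$

The first inequality shows that the image of $T$ is bounded in $W^{2,p}(B)$, hence precompact in $C^1(\overline B)$. The second shows that $T:C^1(\overline B)\to C^1(\overline B)$ is continuous. By Schauder's theorem [GT, Corollary 11.2], such a map has a fixed point. ∎

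**Lemma 4 (regularity).** *Let $B'\Subset B$ be concentric discs.*

*(a) If $z\in W^{2,p}(B)$ satisfies $|\Delta z|\le\kappa|D^2z|+b|Dz|$ a.e., where $b\ge0$ and $\|b\|_{L^p(B)}\le b_0$, then*

$$\|z\|_{W^{2,p}(B')}\le C\|z\|_{W^{1,p}(B)},\qquad C=C(\kappa,p,b_0,B',B).$$

*(b) If $u\in W^{2,p}(B)$ satisfies $F[u]=0$ a.e. and $|Du|\le L$, then $u\in C^{2,\alpha}(\overline{B'})$ with $\alpha=1-2/p$. Moreover $\|D^2u\|_{C^{0,\alpha}(\overline{B'})}$ is bounded independently of $u$.*

*Proof.* (a) Take $\eta\in C_c^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ on $B'$. By the product rule, $\varphi=\eta z$ satisfies

$$|\Delta\varphi|\le\kappa|D^2\varphi|+b|D\varphi|+C\big(|Dz|+(1+b)|z|\big).$$

By (A) and the bound $\|z\|_\infty\le C\|z\|_{W^{1,p}(B)}$,

$$(1-\kappa\gamma)\|D^2\varphi\|_p\le\gamma b_0\|D\varphi\|_\infty+C\|z\|_{W^{1,p}(B)} .$$

Absorb the first term on the right using (C).

(b) Choose concentric discs $B'\Subset B''\Subset B'''\Subset B$. Subtract a constant so that $u$ vanishes at their centre. Taking $N=0$ in (1) gives

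$$|\Delta u|\le\kappa|D^2u| ,\tag{3}$$

so (a) bounds $u$ in $W^{2,p}(B''')$.

For small $h\in\mathbb R^2\setminus\{0\}$, the difference quotients $z=(u(\cdot+h)-u)/|h|$ are therefore bounded in $W^{1,p}(B'')$. Since $F[u(\cdot+h)]=F[u]=0$, inequality (1) gives

$$|\Delta z|\le\kappa|D^2z|+K|D^2u|\,|Dz|\quad\text{in }B''.$$

By (a) with $b=K|D^2u|$, these quotients are bounded in $W^{2,p}(B')$, uniformly in $h$ and $u$. Hence $u$ is bounded in $W^{3,p}(B')\subset C^{2,\alpha}(\overline{B'})$. ∎

This is where the curvature estimate is avoided. The coefficient $K|D^2u|$ need not be known to be bounded. It only has to lie in $L^p$, and that bound comes from (3).

## 3. Proof of the theorem

Choose $\rho\ge R$ with $\Omega\subset B_\rho$, and put $d(x)=\operatorname{dist}(x,\Omega)$.

### Step 1. A rotational solution

Since $f$ is Lipschitz, the problem

$$s'=f(s/r),\qquad s(R)=L/\sqrt{1+L^2}$$

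has a unique solution on $[R,\infty)$. It stays positive, because $s\equiv0$ also solves the differential equation. So $s'\le-\Lambda s/r<0$, and $s$ decreases to $0$. Put

$$v(r)=\int_R^r\frac{s(t)}{\sqrt{1-s(t)^2}}\,dt .$$

Then $v$ is $C^2$, strictly increasing and strictly concave, with $v(R)=0$, $v'(R)=L$ and $v'(r)\to0$ as $r\to\infty$. The graph of $v(|x|)$ has principal curvatures $k_1=s/r$ and $k_2=s'$. Hence $F[v(|x|)]=0$ for $|x|\ge R$.

### Step 2. A penalized problem on large discs

For each integer $n>\rho$, choose $V_n\in C^2(\mathbb R^2)$ with

$$V_n(x)=v(|x|)+2/n\ \text{ for }|x|\ge R,\qquad V_n\ge1/n\ \text{ everywhere}.$$

To obtain it, extend $v$ as a $C^2$ function to $r<R$, cut the extension off close to $R$, and add $2/n$. Since $F[V_n]$ is continuous and vanishes outside $B_R$, the number $m_n=\sup|F[V_n]|$ is finite. Put

$$\beta_n(t)=m_n\min\{1,\max\{nt,0\}\}.$$

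Lemma 3 gives $u_n\in W^{2,p}(B_n)$ with

$$F[u_n]=\beta_n(u_n-Ld)\ \text{ in }B_n,\qquad u_n=c_n:=v(n)-v(\rho)\ \text{ on }\partial B_n .$$

We derive three bounds from Lemma 2.

**(i) We have $0\le u_n\le c_n$ in $B_n$, and $u_n(x)\ge v(|x|)-v(\rho)$ for $\rho\le|x|\le n$.**

Since $F[u_n]\ge0=F[c_n]$, we get $u_n\le c_n$. For the lower bounds, take first $w=0$ on $B_n$, and then $w=v(|x|)-v(\rho)$ on $B_n\setminus\overline{B_\rho}$. In both cases $F[w]=0$, and $w\le u_n$ on the boundary. Also $w\le Ld$, since $v(|x|)-v(\rho)\le L(|x|-\rho)\le Ld(x)$ for $|x|\ge\rho$. Thus $F[u_n]=0$ on $\{w>u_n\}$, and Lemma 2 gives $w\le u_n$.

**(ii) We have $u_n\le v(R+d)+2/n$ in $B_n\setminus\Omega$.**

Let $B_R(q)\subset\Omega$ and $w=V_n(\cdot-q)$. Since $|q|\le\rho-R$ and $v$ is increasing and concave, on $\partial B_n$ we have

$$w\ge v(R+n-\rho)-v(R)\ge v(n)-v(\rho)=u_n .$$

Consider the set $\{u_n>w\}$. On its part inside $B_R(q)$ we have $d=0$ and $u_n>1/n$, so $F[u_n]=m_n\ge F[w]$. On the remaining part, $F[u_n]\ge0=F[w]$. Hence $u_n\le w$ in $B_n$.

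Given $x\in B_n\setminus\Omega$, choose $B_R(q)\subset\Omega$ whose boundary contains a point of $\partial\Omega$ nearest to $x$. Then $R\le|x-q|\le R+d(x)$, and (ii) follows.

**(iii) The function $u_n$ is $L$-Lipschitz.**

By (i) and $v'\le L$, we have $0\le c_n-u_n(x)\le L(n-|x|)$ on $\overline{B_n}$. So $|u_n(x)-u_n(y)|\le L|x-y|$ whenever one of $x,y\in\overline{B_n}$ lies on $\partial B_n$.

For $h\in\mathbb R^2$, the function $w=u_n(\cdot+h)-L|h|$ therefore satisfies $w\le u_n$ on the boundary of $U=B_n\cap(B_n-h)$. Since $d$ is $1$-Lipschitz, at any point $x\in U$ with $w(x)>u_n(x)$ we have

$$u_n(x+h)-Ld(x+h)>u_n(x)-Ld(x).$$

As $\beta_n$ is nondecreasing, $F[w]\ge F[u_n]$ a.e. in $\{w>u_n\}$. Hence $w\le u_n$ in $U$. Since $h$ is arbitrary, this proves (iii).

### Step 3. The limit

By (i)–(iii), a subsequence of $(u_n)$ converges locally uniformly on $\mathbb R^2$ to an $L$-Lipschitz function $u$ with

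$$0\le u\le v(R+d)\ \text{ in }\mathbb R^2\setminus\Omega,\qquad u(x)\ge v(|x|)-v(\rho)>0\ \text{ for }|x|>\rho .\tag{4}$$

In particular $u=0$ on $\partial\Omega$, and $u$ is not identically zero.

Let $B$ be a disc with $\overline B\subset\mathbb R^2\setminus\overline\Omega$. On $\overline B$ we have $d>0$, so $v(R+d)<Ld$ by strict concavity. By (ii) and compactness, $u_n<Ld$ on $\overline B$ for large $n$. The penalty then vanishes, and $F[u_n]=0$ in $B$.

By Lemma 4(b) and the Arzelà–Ascoli theorem, the subsequence converges in $C^2_{\rm loc}(B)$. Thus $u\in C^2(\mathbb R^2\setminus\overline\Omega)$ and $F[u]=0$ there. Since $|Du|\le L$, Lemma 1 shows that $u$ solves (W).

### Step 4. The limit normal

For $|x|>2\rho$, put $r=|x|/2$ and

$$z_x(y)=u(x+ry)/r,\qquad y\in B_1 .$$

By (4) and $v'\to0$, we have $u(x)=o(|x|)$. So $z_x\to0$ uniformly as $|x|\to\infty$.

Moreover $|Dz_x|\le L$, and $z_x$ satisfies the scale-invariant inequality (3). By Lemma 4(a), the family $(z_x)$ is bounded in $W^{2,p}(B_{1/2})$, hence precompact in $C^1(\overline{B_{1/2}})$. It follows that $z_x\to0$ in $C^1(\overline{B_{1/2}})$, and so $Du(x)=Dz_x(0)\to0$. ∎
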